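\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dP}{\mathbf P}
\newcommand{\dQ}{\mathbf Q}
\newcommand{\dV}{\mathbf V}
\newcommand{\Poi}{\mathbf{Poi}}
\newcommand{\Ps}{\mathcal P_s}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\DF}{\mathcal D(\mathcal F)}
\newcommand{\Sg}{\mathrm S}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
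\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Non-local Gradient Flows at Every Activity]{Non-local Gradient Flows and Sharp Curvature Bounds for Gibbs Point Processes at Every Activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the birth-and-death dynamics of a Gibbs point process is the gradient flow of the specific free energy w.r.t.\ a non-local transport distance per volume, in the sense of an evolution variational inequality with an explicit constant $K\in\R$. No smallness of the activity or of the interaction is required. Hard cores, attraction, infinite range and coexistence of phases are allowed. Previously, this was known for Poisson processes and for repulsive finite-range interactions under a Dobrushin condition. We deduce geodesic semiconvexity, an HWI inequality and de Bruijn's identity. For hard rods and hard cubes, our value of $K$ is asymptotically optimal at large activity, including the leading constant. Finally, we exhibit a finite-range interaction with birth rates bounded above and below for which the inequality fails for every $K$.
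\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, many reversible dynamics have been recognised as steepest descents of a free energy in a transport metric. The most useful form of such a statement is an evolution variational inequality (EVI), which determines the dynamics and contains a lower bound on the Hessian of the free energy. For jump processes the relevant metrics are the non-local ones of Maas \cite{Maas} and Mielke \cite{Mielke}. Dello Schiavo, Herry and Suzuki \cite{DSHS} constructed them on Poisson spaces.

Huesmann and Stange \cite{HS} introduced a version per unit volume for stationary point processes and proved an EVI for the Ornstein--Uhlenbeck semigroup. Very recently, Erbar, Huesmann and Stange \cite{EHS} extended this to repulsive interactions of finite range under a Dobrushin condition. That condition confines the theory to weak interactions, and in particular excludes phase transitions.

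In this paper we remove the Dobrushin condition. We prove
\begin{itemize}
\item that the birth-and-death dynamics is the EVI gradient flow of the specific free energy at every activity and temperature, for interactions which need not be repulsive, continuous or of finite range,
\item that our curvature bound has the exact asymptotics for strong repulsion, and
\item that our hypothesis on the attractive part of the interaction cannot be omitted.
\end{itemize}

\subsection{Setting and Main Results}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$. We write $\xi_B=\xi\cap B$, $\xi(B)=|\xi_B|$ and $\Theta_u\xi=\{x-u:x\in\xi\}$. Lebesgue measure is $\lambda$, the Poisson law of intensity $c$ is $\Poi^c$, with $\Poi=\Poi^1$, and $\Lambda_n=[-n/2,n/2)^d$.

An \emph{interaction} is a measurable, translation invariant function $H$ from finite configurations to $(-\infty,\infty]$ such that $H(\emptyset)=0$, $H(\{0\})<\infty$, and finiteness of $H$ is inherited by subsets. Let $\Omega\subset\Gamma$ consist of the configurations all of whose finite subsets have finite energy. The Papangelou intensity is
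\[
r(x,\xi)=e^{H(\xi)-H(\xi\cup x)},\qquad \xi\in\Omega\text{ finite},\ x\notin\xi .
\]
We consider the following conditions, for all such $\xi$ and $x$.
\begin{itemize}
\item[(A1)] There is a bounded non-increasing $j$ with $\int j(|y|)\dd y<\infty$ such that $|r(x,\xi)-r(x,\xi\setminus y)|\le j(|x-y|)$ for $y\in\xi$.
\item[(A2)] There is $M\in[1,\infty)$ such that $r(x,\xi)\le M r(x,\xi')$ for $\xi'\subset\xi$.
\item[(A3)] There is $\beta<\infty$ such that $\displaystyle\sum_{y\in\xi}\Big(\frac{r(x,\xi)}{r(x,\xi\setminus y)}-1\Big)_+\le\beta$ whenever $r(x,\xi)>0$.
\end{itemize}
None of these is a smallness condition. For repulsive interactions, (A2) and (A3) hold automatically with $M=1$ and $\beta=0$. Hard cores with attractive tails and the area interaction are covered for all parameters, see Example \ref{ex}. \emph{We assume \textup{(A1)} and \textup{(A2)} throughout.} Then $r$ extends to all of $\Omega$, and the dynamics with birth rate $r$ and death rate $1$ defines a semigroup $(\Sg_t)_{t\ge0}$ on the set $\Ps$ of stationary laws on $\Omega$ with finite intensity (Section \ref{sec:prelim}). The \emph{specific free energy} is
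\[
\F(\dP)=\lim_{n\to\infty}n^{-d}\,\mathrm F_{\Lambda_n}(\dP_{|\Lambda_n}),\qquad
\mathrm F_\Lambda(\dQ)=\Ent(\dQ|\Poi_{|\Lambda})+\int H\dd\dQ ,
\]
and $\DF=\{\dP\in\Ps:\F(\dP)<\infty\}$. For $H=0$ it is the specific relative entropy $\EE$.

We now define the distance. Put $D_xF(\xi)=F(\xi\cup x)-F(\xi)$. Let $(\dP_t)_{t\in[0,1]}$ be laws on $\Omega$ with locally finite intensity, and let $(\dV_t)_{t\in[0,1]}$ be a measurable family of signed measures on $\Gamma\times\R^d$ with $\int_0^1|\dV_t|(\Gamma\times B)\dd t<\infty$ for bounded $B$. They solve the \emph{continuity equation} if
\begin{equation}\label{eq:ce}
\int F\dd\dP_t-\int F\dd\dP_0=\int_0^t\!\!\int D_xF(\xi)\,\dV_s(\mathrm d\xi,\mathrm dx)\dd s
\end{equation}
for all $t$ and all bounded measurable local $F$. Let $C_\dP$ be the reduced Campbell measure, given by $\int G\dd C_\dP=\int\sum_{x\in\xi}G(\xi\setminus x,x)\,\dP(\mathrm d\xi)$, and let $R_\dP=r(x,\xi)\,\dP(\mathrm d\xi)\dd x$. With the logarithmic mean $\theta(a,b)=\int_0^1a^sb^{1-s}\dd s$ and any dominating measure $\sigma$, set
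\[
\LL_B(\dP,\dV)=\int_{\Gamma\times B}\frac{(\mathrm d\dV/\mathrm d\sigma)^2}{\theta(\mathrm dR_\dP/\mathrm d\sigma,\ \mathrm dC_\dP/\mathrm d\sigma)}\dd\sigma,\qquad \LL=\LL_{\Lambda_1},
\]
where $0/0=0$. For $\dP_0,\dP_1\in\Ps$ we put
\[
\W_s^2(\dP_0,\dP_1)=\inf\int_0^1\LL(\dP_t,\dV_t)\dd t .
\]
The infimum runs over the solutions of \eqref{eq:ce} from $\dP_0$ to $\dP_1$ for which $\dP_t$ and $\dV_t$ are shift invariant. For laws on $\Omega_\Lambda=\{\xi\in\Omega:\xi\subset\Lambda\}$, we define $\W_\Lambda^2$ as the infimum of $\int_0^1\LL_\Lambda\dd t$ over the \emph{solutions in $\Lambda$}, i.e.\ those carried by $\Omega_\Lambda$ and $\Omega_\Lambda\times\Lambda$. For $H=0$ these are the distances of \cite{HS} and \cite{DSHS}, see Remark \ref{rem:same}.

\begin{thm}\label{thm:dist}
$\W_s$ is a geodesic extended distance on $\Ps$, and it is finite on $\DF$. For all $\dP_0,\dP_1\in\Ps$,
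\begin{equation}\label{eq:limit}
\W_s^2(\dP_0,\dP_1)=\lim_{n\to\infty}n^{-d}\,\W_{\Lambda_n}^2(\dP_{0|\Lambda_n},\dP_{1|\Lambda_n}).
\end{equation}
\end{thm}

The strength of the interaction is measured by the Dobrushin coefficient
\[
\eps=\sup_{\xi\cup x\in\Omega\text{ finite}}\int|r(y,\xi\cup x)-r(y,\xi)|\dd y,
\]
which is finite by (A1). Define
\begin{equation}\label{eq:K}
K=\frac{1-M\eps\,\omega(\eps)-(M+1)\beta}{2},\qquad
\omega(\eps)=\begin{cases}1,&\eps\le1,\\[2pt] \displaystyle\inf_{N>1}\Big(2+N+\frac{\log\eps}{\log N}\Big),&\eps>1.\end{cases}
\end{equation}
The choice $N=\log\eps/(\log\log\eps)^2$ shows that $\omega(\eps)\le(1+o(1))\log\eps/\log\log\eps$ as $\eps\to\infty$. Our main result reads as follows, with $\mathrm d^+/\mathrm dt$ the upper right derivative.

\begin{thm}[EVI]\label{thm:evi}
Assume \textup{(A1)--(A3)}. For all $\dP,\dQ\in\DF$ and $t\ge0$,
\begin{equation}\label{eq:evi}
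\frac12\frac{\mathrm d^+}{\mathrm dt}\W_s^2(\Sg_t\dP,\dQ)+\frac K2\W_s^2(\Sg_t\dP,\dQ)\le\F(\dQ)-\F(\Sg_t\dP).
\end{equation}
If $\dP\in\Ps$ is merely at finite distance from $\DF$, then $\Sg_t\dP\in\DF$ and \eqref{eq:evi} holds for all $t>0$.
\end{thm}

The flux of the dynamics is $J_\dP=R_\dP-C_\dP$, and the \emph{specific Fisher information} is $\II(\dP)=\LL(\dP,J_\dP)$. It vanishes exactly when $\dP$ solves the Georgii--Nguyen--Zessin (GNZ) equation $C_\dP=R_\dP$, that is, when $\dP$ is a Gibbs measure.

\begin{thm}[Convexity and functional inequalities]\label{thm:cons}
Assume \textup{(A1)--(A3)}, and let $\dP,\dQ\in\DF$ and $t\ge0$.
\begin{enumerate}
\item[$(i)$] Every $\W_s$-geodesic $(\dP_a)_{a\in[0,1]}$ from $\dP$ to $\dQ$ satisfies
\[
\F(\dP_a)\le(1-a)\F(\dP)+a\F(\dQ)-\tfrac K2a(1-a)\W_s^2(\dP,\dQ).
\]
\item[$(ii)$] $\W_s(\Sg_t\dP,\Sg_t\dQ)\le e^{-Kt}\W_s(\dP,\dQ)$ and $\II(\Sg_t\dP)\le e^{-2Kt}\II(\dP)$.
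\item[$(iii)$] \textup{(HWI inequality)} If $\II(\dP)<\infty$, then $\F(\dP)-\F(\dQ)\le\W_s(\dP,\dQ)\sqrt{\II(\dP)}-\frac K2\W_s^2(\dP,\dQ)$.
\item[$(iv)$] \textup{(De Bruijn's identity)} $\F(\dP)-\F(\Sg_t\dP)=\int_0^t\II(\Sg_\tau\dP)\dd\tau$.
\end{enumerate}
\end{thm}

It is natural to ask whether $K$ can be taken linear in $\eps$, and whether boundedness and finite range of $r$ already suffice for an EVI. The answer to both questions is no. Let $K_*\in[-\infty,\infty]$ be the supremum of the constants with which \eqref{eq:evi} holds on $\DF$.

\begin{thm}[Optimality]\label{thm:opt}
Let $d\ge1$.
\begin{enumerate}
\item[$(i)$] For hard cubes of activity $z$, i.e.\ $r(x,\xi)=z\ind\{|x-y|_\infty\ge1\text{ for all }y\in\xi\}$, we have $\eps=2^dz$ and
\[
K_*\sim K\sim-\frac{\eps\log\eps}{2\log\log\eps}\qquad\text{as }z\to\infty .
\]
\item[$(ii)$] The interaction $H(\xi)=3\lambda\{y:\xi(y+\Lambda_1)\text{ is odd}\}$ has finite range and satisfies $e^{-3}\le r\le e^3$, hence \textup{(A1)} and \textup{(A2)}. Nevertheless $K_*=-\infty$.
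\end{enumerate}
\end{thm}

At the other end of the range, $K_*=K=1/2$ for $H=0$ (Remark \ref{rem:half}). We do not claim that \eqref{eq:K} is optimal for intermediate $\eps$, or in its dependence on $M$ and $\beta$. Interactions with unbounded $r$, such as the Lennard-Jones potential, are not covered.

\subsection{Connection to the Literature}

The closest work is \cite{EHS}. There the distances adapted to $r$ are introduced, and the EVI, its consequences and \eqref{eq:limit} are proved for repulsive finite-range intensities $r\le1$ with $\eps<1$, under additional continuity and approximation hypotheses. The functional in \cite{EHS} is the specific entropy relative to the Gibbs measure, which is obtained there as a limit of the functionals $n^{-d}\mathrm F_{\Lambda_n}$ up to additive constants. The curvature constant is $(1-\eps)/2$, and \eqref{eq:K} reduces to this value in that case. The plan of deducing a stationary EVI from one in a box is due to \cite{HS} and is also followed in \cite{EHS}. In a box, \cite{EHS} approximates by finite Markov chains, whereas we work directly in the continuum.

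The Bochner approach to entropic curvature comes from \cite{EM,Mielke}. Positive bounds for weakly interacting chains were obtained in \cite{FM,EHMT,Ped}, and entropy decay for the continuum dynamics with $\eps<1$ in \cite{DPP}. Mielke \cite{Mielke} showed that every finite reversible chain has some finite curvature bound, which depends on the chain; we need one that does not depend on the volume. Our use of the concavity of $\theta$ follows these papers, and offsetting an unmatched birth by a death is in the spirit of the couplings in \cite{Ped}. The new ingredients in this step are Lemma \ref{lem:three}, which applies when unmatched births are more frequent than deaths, and the treatment of attraction.

Transport distances per volume for diffusive dynamics appear in \cite{EHJM,HL}. In particular, Herry and Lebl\'e \cite{HL} prove an EVI for interacting diffusions on a lattice without a high-temperature assumption. Jahnel, K\"oppl, Steenbeck and Zass \cite{JKSZ} prove the inequality ``$\ge$'' in Theorem \ref{thm:cons}$(iv)$, with $\II$ written in terms of Palm measures, for finite-range rates bounded above and below. They also allow phase coexistence. See the introduction of \cite{EHS} for further work on de Bruijn identities.

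\subsection{Structure of the Paper}

Section \ref{sec:prelim} collects basic tools. Section \ref{sec:ce} proves a compactness result for the continuity equation that needs neither finite entropy nor continuity of $r$. Section \ref{sec:limit} treats the large volume limit of the distance and of the free energy. The curvature estimate in a box is proved in Section \ref{sec:box}. Section \ref{sec:flow} completes the proofs of Theorems \ref{thm:dist}--\ref{thm:cons}, and Section \ref{sec:opt} proves Theorem \ref{thm:opt}.

\section{Preliminaries}\label{sec:prelim}

We write $\nu(f)=\int f\dd\nu$, and $\|\cdot\|$ for the total variation norm. Shifts act on pairs by $(\xi,x)\mapsto(\Theta_u\xi,x-u)$, and on measures by push forward. The restriction $\dP_{|\Lambda}$ is the law of $\xi_\Lambda$, and $\dV_{|\Lambda}$ is the image of $\ind_\Lambda(x)\dV$ under $(\xi,x)\mapsto(\xi_\Lambda,x)$. Restricting a solution of \eqref{eq:ce} gives a solution in $\Lambda$.

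\subsection{Interactions and Local Convergence}

\begin{exa}\label{ex}
Let $z>0$ be arbitrary.

$(a)$ Let $H(\xi)=-|\xi|\log z+\sum_{\{x,y\}\subset\xi}\phi(x-y)$ with $\phi$ even and $|1-e^{-\phi}|\le j_0(|\cdot|)$, where $j_0$ is as in (A1). If $\phi\ge0$, then (A1)--(A3) hold with $M=1$, $\beta=0$ and $\eps=z\int(1-e^{-\phi})\dd\lambda$. If $\phi$ has any sign and equals $+\infty$ near the origin, then $c=\sup_{x,\,\xi\in\Omega}\sum_{y\in\xi}j_0(|x-y|)$ is finite, and (A1)--(A3) hold with $M=e^c$ and $\beta=c$.

$(b)$ Let $H(\xi)=-|\xi|\log z+\gamma\lambda(\bigcup_{x\in\xi}B(x,1))$ with $\gamma>0$. Then (A1) and (A2) hold with $M=e^{\gamma\lambda(B(0,1))}$. The ratio in (A3) is $e^{\gamma a_y}$, where $a_y$ is the volume of the part of $B(x,1)$ that is covered by the ball around $y$ and by no other ball of $\xi$. These parts are disjoint, so we may take $\beta=M-1$. For $d\ge2$ and large $z=\gamma$ there are several stationary Gibbs measures \cite{Ruelle,CCK}.
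\end{exa}

For infinite $\xi\in\Omega$ set $r(x,\xi)=\limsup_kr(x,\xi_{x+\Lambda_k})$. Then (A2) holds on all of $\Omega$, so that $r\le\bar r:=Mr(0,\emptyset)$, and $r(x,\xi)>0$ implies $\xi\cup x\in\Omega$. By (A1),
\begin{equation}\label{eq:lip}
|r(x,\xi)-r(x,\xi')|\le\sum_{y\in\xi\triangle\xi'}j(|x-y|),\qquad\xi,\xi'\in\Omega .
\end{equation}
Put $\Delta_k(\xi)=\sum_{y\in\xi\setminus\Lambda_k}j((|y|-\sqrt d)_+)$ and $r_k=\max\{r-\Delta_k,r/M\}$. For $x\in\Lambda_1$ and $\xi_{\Lambda_k}\subset\xi'\subset\xi$ we get
\begin{equation}\label{eq:rk}
|r(x,\xi)-r(x,\xi')|\le\Delta_k(\xi),\qquad r(x,\xi')\ge r_k(x,\xi).
\end{equation}
As $k\to\infty$, $\dP(\Delta_k)\to0$ uniformly over all $\dP$ with intensity measure at most $c\lambda$. In particular $\Delta_k\downarrow0$ almost surely under such laws.

We say that $\dP^n\to\dP$ \emph{locally} (cf.\ \cite{GZ}) if the intensity measures are bounded by a common multiple of $\lambda$, and $\dP^n(F)\to\dP(F)$ whenever $B$ is bounded and $F$ is a measurable function of $\xi_B$ with $|F|\le1+\xi(B)$. Call $E\subset\Gamma\times\R^d$ \emph{local} if, for some bounded $B$, we have $E\subset\Gamma\times B$ and $\ind_E$ is a measurable function of $(\xi_B,x)$. By \eqref{eq:rk}, local convergence implies
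\begin{equation}\label{eq:RC}
R_{\dP^n}(E)\to R_\dP(E),\qquad C_{\dP^n}(E)\to C_\dP(E)\qquad\text{for all local }E.
\end{equation}

For a law or a flux $\nu^n$ in $\Lambda_n$, let $\av{\nu^n}=n^{-d}\int_{\Lambda_n}\Theta_u\nu^n\dd u$. Laws $\dP^n$ on $\Omega_{\Lambda_n}$ \emph{approximate} $\dP\in\Ps$ if their intensity measures are bounded by a common multiple of $\lambda$ and $\av{\dP^n}\to\dP$ locally. For example, the restrictions $\dP_{|\Lambda_n}$ approximate $\dP$.

\subsection{The Lagrange Functional}

The logarithmic mean is symmetric, increasing, concave and $1$-homogeneous, with $\theta(0,b)=0$ and $\min\{a,b\}\le\theta(a,b)\le(a+b)/2$. Concavity and homogeneity give, for positive arguments,
\begin{equation}\label{eq:tangent}
\partial_1\theta(a,b)\,a'+\partial_2\theta(a,b)\,b'\ge\theta(a',b'),\qquad\text{with equality if }(a',b')=(a,b).
\end{equation}
The function $\alpha(a,b,v)=v^2/\theta(a,b)$ is convex, lower semi-continuous and $1$-homogeneous. For finite measures $a,b\ge0$ and a finite signed measure $v$, write $\mathsf A(a,b,v)=\int\alpha(\frac{\mathrm da}{\mathrm d\sigma},\frac{\mathrm db}{\mathrm d\sigma},\frac{\mathrm dv}{\mathrm d\sigma})\dd\sigma$. Thus $\LL_B(\dP,\dV)$ is $\mathsf A(R_\dP,C_\dP,\dV)$ on $\Gamma\times B$.

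\begin{lem}\label{lem:A}
The functional $\mathsf A$ is convex, and it does not increase when the same Markov kernel is applied to $a,b,v$. If it is finite, then $|v|(E)^2\le\mathsf A(a,b,v)\,\theta(a(E),b(E))$, and in particular $v\ll a$. For any algebra $\mathcal G$ generating the $\sigma$-field,
\begin{equation}\label{eq:part}
\mathsf A(a,b,v)=\sup\sum_i\alpha(a(E_i),b(E_i),v(E_i)),
\end{equation}
the supremum being over finite partitions in $\mathcal G$. Hence $\mathsf A$ is lower semi-continuous under convergence on $\mathcal G$.
\end{lem}

\begin{proof}
The first three claims and ``$\ge$'' in \eqref{eq:part} are Jensen's inequality. For ``$\le$'', take $\sigma$ finite and choose refining finite partitions in $\mathcal G$ such that the three densities are measurable for the $\sigma$-field they generate. Then apply martingale convergence and Fatou's lemma.
\end{proof}

The map $B\mapsto\LL_B(\dP,\dV)$ is a measure. For a stationary pair with $\LL<\infty$ it equals $\LL\cdot\lambda$. For a pair in $\Lambda_n$, convexity gives
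\begin{equation}\label{eq:avg}
\LL_B(\av{\dP^n},\av{\dV^n})\le n^{-d}\int_{\Lambda_n}\LL_{B+u}(\dP^n,\dV^n)\dd u\le\lambda(B)\,n^{-d}\LL_{\Lambda_n}(\dP^n,\dV^n).
\end{equation}

\subsection{The Birth-and-Death Dynamics}\label{sec:dyn}

We recall the construction of Garcia and Kurtz \cite{GK} in the form we need. Let $\xi_0\in\Omega$ have law $\dP$ with intensity measure at most $c\lambda$. Take an independent unit-rate Poisson process of proposals $(x,s,v)\in\R^d\times(0,\infty)\times[0,\bar r]$. Give all initial points and proposals independent standard exponential lifetimes. A \emph{$\Lambda$-process} is an adapted $\Omega$-valued process that starts from $\xi_0\cap\Lambda$, accepts a proposal if and only if $x\in\Lambda$ and $v<r(x,\xi_{s-})$, and removes each point at the end of its lifetime. For bounded $\Lambda$ it is defined jump by jump, and we denote its law at time $t$ by $\Sg^\Lambda_t(\dP_{|\Lambda})$.

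Compare a $\Lambda$-process with a $\Lambda'$-process, where $\Lambda\subset\Lambda'\subset\R^d$. The points that have appeared in exactly one of them by time $t$ have an intensity density $f_t\le c+\bar rt$. Write $\jmath=j(|\cdot|)$. By \eqref{eq:lip}, $f_t\le\int_0^t\jmath*f_s\dd s$ on $\Lambda$, and iteration gives
\begin{equation}\label{eq:prop}
f_t\le(c+\bar rt)\sum_{k\ge0}\frac{t^k}{k!}\,\jmath^{*k}*\ind_{\Lambda^c}.
\end{equation}
The right-hand side at $x$ tends to $0$ as $\operatorname{dist}(x,\Lambda^c)\to\infty$. So the sets of accepted proposals converge locally in probability as $\Lambda\uparrow\R^d$. By \eqref{eq:lip} the rates converge in $L^1$, and the limit is an $\R^d$-process. It is unique by \eqref{eq:prop} with $\Lambda=\R^d$. Therefore it is a shift-equivariant function of the input, and its laws $\Sg_t\dP$ form a semigroup preserving $\Ps$. Compensating births and deaths shows that $(\Sg_t\dP,J_{\Sg_t\dP})$ solves \eqref{eq:ce}. The same holds in $\Lambda$, with the flux $J^\Lambda_\dP=\ind_\Lambda(x)J_\dP$.

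Let $\dP\in\Ps$. Up to time $t$, all these processes are contained in the stationary process of finite intensity formed by $\xi_0$ and the proposals. Together with \eqref{eq:prop}, this gives
\begin{equation}\label{eq:approx}
\Sg_t^{\Lambda_n}(\dP_{|\Lambda_n})\text{ approximates }\Sg_t\dP,\qquad\text{and}\qquad\Sg_t\dP\to\dP\text{ locally as }t\to0 .
\end{equation}

\section{The Continuity Equation}\label{sec:ce}

Since $r$ is only measurable, we need compactness of solutions for setwise convergence. For a solution of \eqref{eq:ce} we write $\dV=\mathrm dt\,\dV_t$ and $\mathbf M=\mathrm dt\,\dP_t(\mathrm d\xi)\dd x$. By truncation, \eqref{eq:ce} also holds for $F=(\xi(B)-N)_+$.

\begin{lem}\label{lem:mom}
Let $B$ be bounded, and consider a solution with $\dP_0(\xi(B))\le c\lambda(B)$ and $\int_0^1\LL_B(\dP_t,\dV_t)\dd t\le c\lambda(B)$. There is $c'=c'(c,\bar r)$ such that $\dP_t(\xi(B))\le c'\lambda(B)$ for all $t$, and
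\begin{equation}\label{eq:flux}
|\dV|(E)^2\le c\lambda(B)\,\theta\big(\bar r\,\mathbf M(E),\,c'\lambda(B)\big),\qquad E\subset[0,1]\times\Gamma\times B .
\end{equation}
\end{lem}

\begin{proof}
The number $N=\sup_t\dP_t(\xi(B))$ is at most $c\lambda(B)+|\dV|([0,1]\times\Gamma\times B)<\infty$. By Lemma \ref{lem:A}, $N\le c\lambda(B)+(c\lambda(B)(\bar r\lambda(B)+N)/2)^{1/2}$. This gives the first claim, and Lemma \ref{lem:A} then gives the second.
\end{proof}

The right-hand side of \eqref{eq:flux} tends to zero with $\mathbf M(E)$. We exploit this by testing with increasing events. Let $\Gamma_B^k$ be the set of $k$-point subsets of $B$. For measurable $A\subset\Gamma^k_B$, let $A^\uparrow$ be the local event that $\xi$ has a subset belonging to $A$. If $A\subset\Gamma_B^{k+1}$, then $D\ind_{A^\uparrow}$ takes values in $\{0,1\}$ and
\begin{equation}\label{eq:up}
\int_BD_x\ind_{A^\uparrow}(\xi)\dd x\le\sum_{\xi'\subset\xi_B,\ |\xi'|=k}f_A(\xi'),\qquad f_A(\xi')=\lambda\{x\in B:\xi'\cup x\in A\}.
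\end{equation}

\begin{lem}\label{lem:ac}
If a solution in a bounded set $\Lambda$ has finite action and $\dP_0\ll\Poi_{|\Lambda}$, then $\dP_t\ll\Poi_{|\Lambda}$ for all $t$.
\end{lem}

\begin{proof}
We show by induction on $k$ that $\dP_t(A^\uparrow)=0$ for all $t$ and all Lebesgue null sets $A\subset\Gamma_\Lambda^k$. For $k=0$ such a set is empty. If $A\subset\Gamma_\Lambda^{k+1}$ is null, then so is $\{f_A>0\}\subset\Gamma_\Lambda^k$. By \eqref{eq:up} and the induction hypothesis, $D\ind_{A^\uparrow}$ vanishes $\mathbf M$-a.e., hence $|\dV|$-a.e. Thus $\dP_t(A^\uparrow)=\dP_0(A^\uparrow)=0$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $(\dP^n_t,\dV^n_t)$ be solutions such that $\dP_0^n\to\dP_0$ locally and $\int_0^1\LL_B(\dP_t^n,\dV_t^n)\dd t\le c\lambda(B)$ for all $n$ and all bounded $B$. Then there is a solution $(\dP_t,\dV_t)$ such that, along a subsequence, $\dP^n_t\to\dP_t$ locally for every $t$, $\dV^n_{|\Lambda_l}\to\dV_{|\Lambda_l}$ setwise for every $l$, and
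\[
\int_0^1\LL(\dP_t,\dV_t)\dd t\le\liminf_n\int_0^1\LL(\dP^n_t,\dV^n_t)\dd t .
\]
\end{prop}

\begin{proof}
A bounded family of finite measures is called uniformly $\sigma$-additive if $\sup_\nu\nu(A_i)\to0$ whenever $A_i\downarrow\emptyset$. This is equivalent to having uniformly integrable densities w.r.t.\ one finite measure, and also to relative sequential compactness for setwise convergence \cite[Theorem 4.7.25]{Bog}.

Fix $B=\Lambda_l$. By Lemma \ref{lem:mom}, all $\dP^n_t$ have intensity measure at most $c'\lambda$. Test \eqref{eq:ce} with $(\xi(B)-N)_+$, and use \eqref{eq:flux}, Markov's inequality and the local convergence at time $0$. This gives
\begin{equation}\label{eq:ui}
\lim_{N\to\infty}\sup_{n,t}\dP^n_t\big((\xi(B)-N)_+\big)=0 .
\end{equation}

We claim that $\sup_{n,t}\dP_t^n(A_i^\uparrow)\to0$ whenever $\Gamma_B^k\supset A_i\downarrow\emptyset$. This is trivial for $k=0$. Assume it for $k$, and let $\Gamma_B^{k+1}\supset A_i\downarrow\emptyset$. For $\delta>0$ the sets $A_i'=\{f_{A_i}>\delta\}\subset\Gamma^k_B$ decrease to $\emptyset$. By \eqref{eq:up},
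\[
\mathbf M^n\big(D\ind_{A_i^\uparrow}\big)\le2^N\delta+\lambda(B)\sup_t\Big[\dP^n_t\big((A_i')^\uparrow\big)+\dP_t^n(\xi(B)>N)\Big].
\]
Let $i\to\infty$, then $\delta\to0$, then $N\to\infty$. The left-hand side tends to $0$ uniformly in $n$, and by \eqref{eq:flux} so does $|\dV^n|(D\ind_{A_i^\uparrow})$. Moreover $A_i^\uparrow\downarrow\emptyset$, because $\xi_B$ is finite. Since the $\dP^n_{0|B}$ converge setwise, $\sup_n\dP_0^n(A_i^\uparrow)\to0$. The claim for $k+1$ now follows from \eqref{eq:ce}.

The claim and \eqref{eq:ui} show that $\{\dP^n_{t|B}\}_{n,t}$ is uniformly $\sigma$-additive. By the characterisation through densities, so is $\{\mathbf M^n_{|B}\}_n$. By \eqref{eq:flux}, so are the restrictions to $B$ of the positive and negative parts of $\dV^n$. Along a diagonal subsequence these restrictions converge setwise for every $l$. By \eqref{eq:ce}, $\dP^n_{t|\Lambda_l}$ then converges setwise for every $t$ and $l$. The limits are consistent. Kolmogorov's theorem, applied separately to the two parts of the flux and with $x$ in a fixed bounded set, yields laws $\dP_t$ and a flux $\dV$ satisfying \eqref{eq:ce}. The $\dP_t$ are carried by $\Omega=\bigcap_l\{\xi_{\Lambda_l}\in\Omega\}$, and the convergence is local by \eqref{eq:ui}.

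Finally, apply Lemma \ref{lem:A} on $[0,1]\times\Gamma\times B$, with the algebra of sets determined by $(t,\xi_{\Lambda_l},x)$ for some $l$. By \eqref{eq:RC} and dominated convergence,
\[
\mathsf A(\mathrm dt\,R_{\dP_t},\,\mathrm dt\,C_{\dP_t},\,\dV)\le\liminf_n\int_0^1\LL_B(\dP^n_t,\dV^n_t)\dd t<\infty .
\]
Hence $\dV\ll\mathrm dt\,R_{\dP_t}$. So $\dV=\mathrm dt\,\dV_t$, and the left-hand side equals $\int_0^1\LL_B(\dP_t,\dV_t)\dd t$.
\end{proof}

If $\dV$ is shift invariant, then for a.e.\ $t$ the measure $\dV_t$ is invariant under rational shifts, and hence under all shifts. We set $\dV_t=0$ at the remaining times.

\section{The Large Volume Limit}\label{sec:limit}

\subsection{Connection between the Distances}

Time reversal, concatenation and reparametrisation, as in \cite[Theorem 5.4]{DNS}, show that $\W_s$ is symmetric, equals $\inf\int\LL^{1/2}\dd t$, and satisfies the triangle inequality. If $\W_s(\dP,\dP^n)\to0$, then by Lemma \ref{lem:mom} the total variations of almost optimal fluxes tend to zero on each set $[0,1]\times\Gamma\times B$. So $\|\dP^n_{|B}-\dP_{|B}\|\to0$ and the intensities converge, whence $\dP^n\to\dP$ locally. In particular $\W_s$ separates points. By Proposition \ref{prop:compact}, the infimum defining $\W_s^2$ is attained when it is finite. By the Cauchy--Schwarz inequality a minimiser satisfies
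\begin{equation}\label{eq:speed}
\LL(\dP_t,\dV_t)=\W_s^2(\dP_0,\dP_1)\qquad\text{for a.e.\ }t,
\end{equation}
so it is a geodesic. Thus $\W_s$ is a geodesic extended distance.

\begin{lem}\label{lem:restr}
If $\dP$ and $\dV$ are stationary, then $n^{-d}\LL_{\Lambda_n}(\dP_{|\Lambda_n},\dV_{|\Lambda_n})$ is at most $M\LL(\dP,\dV)$ for every $n$, and its upper limit is at most $\LL(\dP,\dV)$.
\end{lem}

\begin{proof}
Assume $\LL(\dP,\dV)<\infty$. By Lemma \ref{lem:A}, $\LL_{\Lambda_n}(\dP_{|\Lambda_n},\dV_{|\Lambda_n})$ is at most $\mathsf A(r(x,\xi_{\Lambda_n})\,\dP\otimes\lambda,C_\dP,\dV)$ on $\Gamma\times\Lambda_n$. Split $\Lambda_n$ into unit cubes $u+\Lambda_1$. By (A2) and stationarity, each contributes at most $M\LL(\dP,\dV)$. For fixed $k$, all but $o(n^d)$ of them satisfy $u+\Lambda_k\subset\Lambda_n$. By \eqref{eq:rk}, each of these contributes at most $\mathsf A(r_k\,\dP\otimes\lambda,C_\dP,\dV)$ on $\Gamma\times\Lambda_1$. Since $r/M\le r_k\uparrow r$ a.e., this tends to $\LL(\dP,\dV)$ as $k\to\infty$ by dominated convergence.
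\end{proof}

\begin{lem}\label{lem:liminf}
If $\dP_0^n$ and $\dP_1^n$ approximate $\dP_0$ and $\dP_1$, then $\W_s^2(\dP_0,\dP_1)\le\liminf_nn^{-d}\W_{\Lambda_n}^2(\dP_0^n,\dP_1^n)$.
\end{lem}

\begin{proof}
Pass to a subsequence realising the lower limit, assumed finite. Take solutions $(\dP^n_t,\dV^n_t)$ in $\Lambda_n$ whose action is within $1$ of the infimum. By \eqref{eq:avg}, Proposition \ref{prop:compact} applies to $(\av{\dP^n_t},\av{\dV^n_t})$. It gives a solution from $\dP_0$ to $\dP_1$ with the required bound on the action, and it remains to check stationarity.

Fix $w\in\R^d$ and a cube $B$. Clearly $\|\Theta_w\av{\dP_t^n}-\av{\dP_t^n}\|=O(1/n)$. On $[0,1]\times\Gamma\times B$, the total variation of $\Theta_w\av{\dV^n}-\av{\dV^n}$ is at most
\[
\lambda(B)\,n^{-d}|\dV^n|([0,1]\times\Gamma\times\Sigma_n),\qquad\Sigma_n=B+\big(\Lambda_n\triangle(\Lambda_n+w)\big).
\]
Since $\lambda(\Sigma_n)=O(n^{d-1})$, Lemma \ref{lem:mom} in $\Lambda_n$ bounds this by $C\theta(C/n,C)^{1/2}$, which tends to $0$.
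\end{proof}

Lemma \ref{lem:liminf} gives one half of \eqref{eq:limit}. The other half follows by restricting a stationary solution and using Lemma \ref{lem:restr} with the reverse Fatou lemma.

\begin{rem}\label{rem:same}
In \cite{HS} the action of a stationary solution is $\sup_nn^{-d}\int_0^1\LL_{\Lambda_n}(\dP_{t|\Lambda_n},\dV_{t|\Lambda_n})\dd t$. If $M=1$, Lemma \ref{lem:restr} shows that the resulting squared distance lies between the two sides of \eqref{eq:limit}. Hence it coincides with $\W_s^2$. The continuity equation there is tested with Laplace functionals, which is equivalent to \eqref{eq:ce} by a monotone class argument.
\end{rem}

\subsection{The Specific Free Energy}

Let $\mu_\Lambda=Z_\Lambda^{-1}e^{-H}\Poi_{|\Lambda}$. Since $e^{-H(\xi)}\le\bar r^{|\xi|}$, we have $\mathrm F_\Lambda=\Ent(\cdot|\mu_\Lambda)-\log Z_\Lambda\ge-\bar r\lambda(\Lambda)$. We use the standard facts that relative entropy w.r.t.\ $\Poi$ is convex, lower semi-continuous and superadditive over disjoint sets, and that $\EE(\dP)$ is both the limit and the supremum of $n^{-d}\Ent(\dP_{|\Lambda_n}|\Poi_{|\Lambda_n})$, see \cite{GZ}.

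\begin{lem}\label{lem:F}
The limit defining $\F$ exists in $[-\bar r,\infty]$. The functional $\F$ is lower semi-continuous for local convergence, and hence for $\W_s$. If $\dP^n$ approximates $\dP$, then $\F(\dP)\le\liminf_nn^{-d}\mathrm F_{\Lambda_n}(\dP^n)$.
\end{lem}

\begin{proof}
Let $\xi_{<x}$ consist of the points of $\xi$ that precede $x$ lexicographically. Put
\[
h(x,\xi)=\log\frac{\bar r}{r(x,\xi_{<x})}\ge0,\qquad U(\xi)=\sum_{x\in\xi_{\Lambda_1}}h(x,\xi).
\]
For finite $\xi\in\Omega$ we have $H(\xi)=\sum_{x\in\xi}h(x,\xi)-|\xi|\log\bar r$. We show that
\begin{equation}\label{eq:F}
\F(\dP)=\EE(\dP)+\dP(U)-\dP(\xi(\Lambda_1))\log\bar r .
\end{equation}
The bounded functions $U_N=\ind\{\xi(\Lambda_1)\le N\}\sum_{x\in\xi_{\Lambda_1}}\min\{h(x,\xi),N\}$ increase to $U$. By \eqref{eq:rk}, $|U_N(\xi)-U_N(\xi_{\Lambda_k})|\le Ne^N\Delta_k(\xi)/\bar r$. So $\dP\mapsto\dP(U_N)$ is continuous for local convergence. Consequently $\dP\mapsto\dP(U)$ and the right-hand side of \eqref{eq:F} are lower semi-continuous.

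Let $\dP^n$ approximate $\dP$. Then $n^{-d}\dP^n(|\xi|)\to\dP(\xi(\Lambda_1))$, and $n^{-d}\dP^n(\sum_xh(x,\xi))\ge\av{\dP^n}(U)$. For fixed $k$, superadditivity along the translates of the grid $k\Z^d$ gives
\[
\int_{\Lambda_{n-k}}\Ent\big((\Theta_u\dP^n)_{|\Lambda_k}\big|\Poi_{|\Lambda_k}\big)\dd u\le k^d\,\Ent(\dP^n|\Poi_{|\Lambda_n}).
\]
Convexity and lower semi-continuity, followed by the supremum over $k$, yield $\EE(\dP)\le\liminf_nn^{-d}\Ent(\dP^n|\Poi_{|\Lambda_n})$. Hence $\liminf_nn^{-d}\mathrm F_{\Lambda_n}(\dP^n)$ is at least the right-hand side of \eqref{eq:F}.

For the matching upper bound when $\dP^n=\dP_{|\Lambda_n}$, assume $\dP(U)<\infty$ and split $\dP^n(\sum_xh(x,\xi))$ over unit cubes. By (A2), each cube contributes at most $\dP(U)+\dP(\xi(\Lambda_1))\log M$. By \eqref{eq:rk}, all but $o(n^d)$ of them contribute at most $\dP\big(\sum_{x\in\xi_{\Lambda_1}}\log(\bar r/r_k(x,\xi_{<x}))\big)$. This tends to $\dP(U)$ as $k\to\infty$ by dominated convergence.
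\end{proof}

\section{Curvature on Bounded Domains}\label{sec:box}

Fix a cube $\Lambda$ and write $\mu=\mu_\Lambda$. Let $(T_t)$ be the Markov semigroup of the $\Lambda$-process. It is reversible for $\mu$ and has generator
\[
L\psi(\xi)=\int_\Lambda r(y,\xi)D_y\psi(\xi)\dd y-\sum_{y\in\xi}D_y\psi(\xi\setminus y).
\]
The GNZ equation says that $m:=r(x,\xi)\mu(\mathrm d\xi)\ind_\Lambda(x)\dd x$ equals $C_\mu$. This measure lives on $\mathsf E=\{(\xi,x):x\notin\xi,\ \xi\cup x\in\Omega_\Lambda\}$. For $\rho\ge0$ put
\[
\hat\rho(\xi,x)=\theta(\rho(\xi),\rho(\xi\cup x)),\qquad\|g\|_\rho^2=\int g^2\hat\rho\dd m .
\]
If $\dP=\rho\mu$ has finite first moment, then $J^\Lambda_\dP=-(D\rho)\,m$ and $\LL_\Lambda(\dP,wm)=\int w^2/\hat\rho\dd m$. By the Riesz representation theorem,
\begin{equation}\label{eq:dual}
\LL_\Lambda(\dP,\dV)\le c\quad\Longleftrightarrow\quad\dV(g)^2\le c\|g\|_\rho^2\ \text{ for all bounded measurable }g.
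\end{equation}
A direct computation gives $DL\psi=\vec LD\psi$, where for functions $g$ on $\mathsf E$
\begin{align*}
\vec Lg(\xi,x)={}&\int_\Lambda r(y,\xi\cup x)\big[g(\xi\cup y,x)-g(\xi,x)\big]\dd y+\sum_{y\in\xi}\big[g(\xi\setminus y,x)-g(\xi,x)\big]\\
&-g(\xi,x)+\int_\Lambda\big[r(y,\xi\cup x)-r(y,\xi)\big]g(\xi,y)\dd y .
\end{align*}
The weights
\begin{equation}\label{eq:pq}
p=r(x,\xi)\,r(y,\xi),\qquad q=r(x,\xi)\,r(y,\xi\cup x)=e^{H(\xi)-H(\xi\cup x\cup y)}
\end{equation}
are symmetric in $x$ and $y$, and $q\le Mp$.

The first line of $\vec L$ generates a non-explosive jump process that is reversible for $m$. The second line is a kernel of norm at most $1+\eps$, which is $m$-symmetric by \eqref{eq:pq}. The perturbation series therefore defines $m$-symmetric signed kernels $\vec T_t$ of norm at most $e^{(1+\eps)t}$. For bounded $g$, the function $g_t=\vec T_tg$ is the unique solution of $\partial_tg_t=\vec Lg_t$, $g_0=g$, that is bounded on bounded time intervals. It follows that
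\begin{equation}\label{eq:inter}
DT_t\psi=\vec T_tD\psi\quad\text{for bounded }\psi,\qquad J^\Lambda_{\Sg^\Lambda_t\dP}=J^\Lambda_\dP\vec T_t\quad\text{for }\dP=\rho\mu\text{ with finite first moment}.
\end{equation}
The second identity follows from the first by symmetry if $\rho$ is bounded, and in general by truncating $\rho$.

\subsection{The Bochner Inequality}

The following elementary lemma replaces the Dobrushin condition.

\begin{lem}\label{lem:three}
Let either $(\eta,N,\gamma)=(1,0,1)$, or $0<\eta<1<N$ and $\gamma=1+\log(1/\eta)/\log N$. Then, for all $a,b,c>0$,
\[
\theta(a,c)\le\gamma\big[\partial_1\theta(a,b)\,(c+Na)+\partial_2\theta(a,b)\,\eta a\big].
\]
\end{lem}

\begin{proof}
By \eqref{eq:tangent} the bracket is at least $a\,\theta(s,\eta)$, where $s=N+c/a$. This settles the first case. In the second case $s>N>1$, so
\[
\theta(s,\eta)=\frac{s-\eta}{\log s+\log(1/\eta)}\ge\frac{s-1}{\gamma\log s}=\frac{\theta(s,1)}\gamma\ge\frac{\theta(c/a,1)}\gamma .\qedhere
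\]
\end{proof}

\begin{prop}\label{prop:bochner}
Assume \textup{(A3)}. Let $g$ and $\log\rho$ be bounded, and write $\theta_i=\partial_i\theta(\rho(\xi),\rho(\xi\cup x))$. Then
\[
\mathcal B(\rho,g):=\int\Big\{\big[\theta_1\,L\rho(\xi)+\theta_2\,L\rho(\xi\cup x)\big]g^2-2\hat\rho\,g\,\vec Lg\Big\}\dd m\ \ge\ 2K\|g\|_\rho^2 .
\]
\end{prop}

\begin{proof}
All terms are bounded by a multiple of $1+|\xi|$, hence integrable. Let $\rho_0,\rho_x,\rho_y,\rho_{xy}$ be the values of $\rho$ at $\xi$, $\xi\cup x$, $\xi\cup y$, $\xi\cup x\cup y$. Abbreviate
\[
\theta=\theta(\rho_0,\rho_x),\quad\theta'=\theta(\rho_y,\rho_{xy}),\quad\theta_i'=\partial_i\theta(\rho_y,\rho_{xy}),\quad g=g(\xi,x),\quad g'=g(\xi\cup y,x),\quad h=g(\xi,y).
\]
Values at forbidden configurations only occur with weight zero, and may be chosen to be $1$.

\emph{Step 1: expansion.} Rewrite the sums over $y\in\xi$ by the GNZ equation. This gives
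\[
\mathcal B(\rho,g)=\int\big[2\theta+\theta_2(\rho_0-\rho_x)\big]g^2\dd m+\int\!\!\int_{\Lambda^2}G\dd x\dd y\dd\mu ,
\]
where
\begin{align*}
G={}&\big[p\theta_1(\rho_y-\rho_0)+q\theta_2(\rho_{xy}-\rho_x)\big]g^2+q\big[\theta_1'(\rho_0-\rho_y)+\theta_2'(\rho_x-\rho_{xy})\big]g'^2\\
&-2q\theta g(g'-g)-2q\theta'g'(g-g')+2(p-q)\theta gh .
\end{align*}
By \eqref{eq:tangent} the second bracket is at least $\theta-\theta'$. Complete the square and use $\theta=\theta_1\rho_0+\theta_2\rho_x$ to obtain
\begin{equation}\label{eq:G}
G\ge G_0+(q-p)\theta_1\rho_0g^2+2(p-q)\theta gh,
\end{equation}
with
\[
G_0=q(\theta+\theta')(g-g')^2+\big[p\theta_1\rho_y+q\theta_2\rho_{xy}-q\theta'\big]g^2 .
\]

\emph{Step 2: a bound on $G_0$.} If $p=0$, then $q=0$ and $G=0$. For $p>0$ we claim that
\begin{equation}\label{eq:G0}
G_0\ge\frac{|p-q|}M\,\theta_1\rho_y\,g^2-(M+1)\Big(\frac qp-1\Big)_+q\,\theta'g'^2 .
\end{equation}
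By \eqref{eq:tangent} we have $\theta_1\rho_y+\theta_2\rho_{xy}\ge\theta'$, which proves \eqref{eq:G0} when $q\le p$. Suppose $q>p$ and put $p'=p-(q-p)/M$. Since $q\le Mp$, we have $p^2/q\le p'\le q$. So the bracket in $G_0$ is at least $\frac{q-p}M\theta_1\rho_y+(p'-q)\theta'$. Minimising over $g$ gives
\[
q(g-g')^2+(p'-q)g^2\ge-\Big(\frac q{p'}-1\Big)qg'^2 .
\]
As $q/p'-1\le(q/p)^2-1\le(M+1)(q/p-1)$, this proves \eqref{eq:G0}.

Note that $q/p=r(x,\xi\cup y)/r(x,\xi)$. By the GNZ equation and (A3), the integral of $(q/p-1)_+q\theta'g'^2$ is therefore at most $\beta\|g\|_\rho^2$.

\emph{Step 3: the mixed term.} If $\eps\le1$, take $(\eta,N,\gamma)=(1,0,1)$. Otherwise take $\eta=1/\eps$, any $N>1$, and $\gamma$ as in Lemma \ref{lem:three}. We have
\[
2\theta|gh|\le M\gamma\,\theta g^2+(M\gamma)^{-1}\theta h^2 .
\]
When integrating against the symmetric weight $|p-q|$, we may exchange $x$ and $y$ in the last term. By Lemma \ref{lem:three} it then becomes
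\[
(M\gamma)^{-1}\theta(\rho_0,\rho_y)g^2\le M^{-1}\theta_1\rho_yg^2+\big[N\theta_1\rho_0+\eta\theta_2\rho_0\big]g^2 .
\]
The term containing $\rho_y$ is cancelled by the first term in \eqref{eq:G0}. Since $\int|p-q|\dd y\le\eps\,r(x,\xi)$, \eqref{eq:G} gives
\[
\mathcal B(\rho,g)\ge\int\Big\{2\theta+\theta_2(\rho_0-\rho_x)-\eps\big[M\gamma\theta+(1+N)\theta_1\rho_0+\eta\theta_2\rho_0\big]-(M+1)\beta\theta\Big\}g^2\dd m .
\]
Finally use $\eps\eta\le1$ and $\theta_1\rho_0+\theta_2\rho_x=\theta$. We obtain
\[
\mathcal B(\rho,g)\ge\big(2-\max\{1,\eps(1+N)\}-\eps M\gamma-(M+1)\beta\big)\|g\|_\rho^2 .
\]
For $\eps\le1$ the constant equals $2K$. For $\eps>1$ its supremum over $N$ is at least $2K$.
\end{proof}

\begin{lem}\label{lem:contr}
Assume \textup{(A3)}. Let $\dP=\rho\mu$ have finite first moment and let $\LL_\Lambda(\dP,\dV)<\infty$. Then
\[
\LL_\Lambda(\Sg^\Lambda_t\dP,\dV\vec T_t)\le e^{-2Kt}\LL_\Lambda(\dP,\dV).
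\]
\end{lem}

\begin{proof}
By \eqref{eq:dual} it suffices to show that $\|\vec T_tg\|^2_\rho\le e^{-2Kt}\|g\|^2_{T_t\rho}$ for bounded $g$. If $\log\rho$ is bounded, we may differentiate $\Psi(\tau)=\|\vec T_{t-\tau}g\|^2_{T_\tau\rho}$ under the integral, because the derivative of the integrand is $O(1+|\xi|)$. Then $\Psi'=\mathcal B(T_\tau\rho,\vec T_{t-\tau}g)\ge2K\Psi$, and the claim follows. For general $\rho$, apply this to $\min\{\max\{\rho,1/k\},k\}\le\rho+1$ and use dominated convergence.
\end{proof}

\subsection{The Action Estimate}

We follow the Eulerian method of Daneri and Savar\'e \cite{DS}. Truncating the logarithm avoids any regularisation of curves. If $(\sigma_s\mu,v_sm)$ is a solution in $\Lambda$, then by the GNZ equation $\sigma_s=\sigma_0+\int_0^s\dot\sigma_\tau\dd\tau$, where
\begin{equation}\label{eq:dot}
\dot\sigma_s(\xi)=\sum_{x\in\xi}v_s(\xi\setminus x,x)-\int_\Lambda v_s(\xi,x)r(x,\xi)\dd x\quad\text{belongs to }L^1(\mathrm ds\otimes\mu).
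\end{equation}
So we may assume that $s\mapsto\sigma_s(\xi)$ is absolutely continuous for $\mu$-a.e.\ $\xi$. Below, $\iint$ denotes integration against $\mathrm ds\otimes m$.

\begin{lem}\label{lem:chain}
Let $t>0$, and let $(\sigma_s\mu,v_sm)_{s\in[0,1]}$ be a solution in $\Lambda$ with $v=u-tD\sigma$. Suppose that $\mathrm F_\Lambda(\sigma_0\mu)<\infty$ and $a:=\iint u^2/\hat\sigma<\infty$. Then, with all terms finite,
\[
\iint\frac{v^2}{\hat\sigma}+2t\big[\mathrm F_\Lambda(\sigma_1\mu)-\mathrm F_\Lambda(\sigma_0\mu)\big]+t^2\iint\frac{|D\sigma|^2}{\hat\sigma}=a .
\]
\end{lem}

\begin{proof}
Let $\ell_k$ be the logarithm truncated to $[-k,k]$, and let $\Phi_k(b)=\int_1^b\ell_k$. Then $0\le\Phi_k(b)\uparrow b\log b-b+1$. The pointwise chain rule and \eqref{eq:dot} give
\begin{equation}\label{eq:chain}
\mu(\Phi_k(\sigma_1))-\mu(\Phi_k(\sigma_0))=\iint u\,D\ell_k(\sigma)-tI_k,\qquad I_k=\iint D\sigma\,D\ell_k(\sigma).
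\end{equation}
Here $I_k<\infty$, because first moments are bounded along a solution. Since $\hat\sigma|D\ell_k(\sigma)|^2\le D\sigma\,D\ell_k(\sigma)$, we get $tI_k\le\Ent(\sigma_0\mu|\mu)+\sqrt{aI_k}$. By monotone convergence, $I=\iint|D\sigma|^2/\hat\sigma=\lim_kI_k$ is finite. In particular, $u$ and $D\sigma$ vanish a.e.\ on $\{\hat\sigma=0\}$. Dominated convergence in \eqref{eq:chain} now gives $\mathrm F_\Lambda(\sigma_1\mu)-\mathrm F_\Lambda(\sigma_0\mu)=\iint v\,D\sigma/\hat\sigma$. It remains to expand $u^2=(v+tD\sigma)^2$.
\end{proof}

Taking $u=0$, we obtain for every $\dP$ with finite first moment and $\mathrm F_\Lambda(\dP)<\infty$
\begin{equation}\label{eq:dBbox}
\mathrm F_\Lambda(\dP)-\mathrm F_\Lambda(\Sg_t^\Lambda\dP)=\int_0^t\LL_\Lambda\big(\Sg^\Lambda_\tau\dP,J^\Lambda_{\Sg^\Lambda_\tau\dP}\big)\dd\tau .
\end{equation}

\begin{prop}\label{prop:action}
Assume \textup{(A3)}. Let $(\dP_s,\dV_s)$ be a solution in $\Lambda$ with finite action and $\mathrm F_\Lambda(\dP_0)<\infty$. Then, for $t>0$,
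\[
\W_\Lambda^2(\dP_0,\Sg_t^\Lambda\dP_1)+2t\big[\mathrm F_\Lambda(\Sg^\Lambda_t\dP_1)-\mathrm F_\Lambda(\dP_0)\big]\le\int_0^1e^{-2Kst}\LL_\Lambda(\dP_s,\dV_s)\dd s .
\]
\end{prop}

\begin{proof}
The measures $\mu$ and $\Poi_{|\Lambda}$ are equivalent on $\Omega_\Lambda$. So Lemma \ref{lem:ac} gives $\dP_s=\rho_s\mu$, and $\dV_s\ll m$ for a.e.\ $s$. Put $\sigma_s=T_{st}\rho_s$. By Lemma \ref{lem:contr}, $\dV_s\vec T_{st}=u_sm$ with $\int u_s^2/\hat\sigma_s\dd m\le e^{-2Kst}\LL_\Lambda(\dP_s,\dV_s)$.

Let $\psi$ be bounded. The pointwise derivative of $\rho_s\,T_{st}\psi$ in $s$ is $\dot\rho_s\,T_{st}\psi+t\rho_s\,T_{st}L\psi$. It lies in $L^1(\mathrm ds\otimes\mu)$ because $|T_{st}L\psi|\le C(1+|\xi|)$. By reversibility and \eqref{eq:inter}, $s\mapsto\mu(\sigma_s\psi)$ is absolutely continuous with derivative
\[
\dV_s(DT_{st}\psi)+t\mu(\sigma_sL\psi)=\int(u_s-tD\sigma_s)\,D\psi\dd m .
\]
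Thus $(\sigma_s\mu,(u_s-tD\sigma_s)m)$ is a solution from $\dP_0$ to $\Sg^\Lambda_t\dP_1$, and Lemma \ref{lem:chain} gives the claim.
\end{proof}

\section{The Gradient Flow and Functional Inequalities}\label{sec:flow}

\subsection{Dissipation and Finiteness of the Distance}

Condition (A3) is not used in this subsection. Suppose that $\dP^n$ approximates $\dP$ and that $\|\dV^n-J^{\Lambda_n}_{\dP^n}\|=o(n^d)$. Then $\av{\dV^n}-J_{\av{\dP^n}}$ tends to zero in total variation on $\Gamma\times\Lambda_1$. By \eqref{eq:RC}, Lemma \ref{lem:A} and \eqref{eq:avg},
\begin{equation}\label{eq:Ilsc}
\II(\dP)\le\liminf_nn^{-d}\LL_{\Lambda_n}(\dP^n,\dV^n).
\end{equation}

Let $\dP\in\DF$. Apply \eqref{eq:dBbox} to $\dP_{|\Lambda_n}$ and divide by $n^d$. By \eqref{eq:approx}, \eqref{eq:Ilsc}, Lemma \ref{lem:F} and Fatou's lemma, we obtain the second inequality in
\begin{equation}\label{eq:diss}
\frac1t\W_s^2(\dP,\Sg_t\dP)\le\int_0^t\II(\Sg_\tau\dP)\dd\tau\le\F(\dP)-\F(\Sg_t\dP).
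\end{equation}
The first holds because $(\Sg_\tau\dP,J_{\Sg_\tau\dP})$ solves the continuity equation. Hence $t\mapsto\Sg_t\dP$ is a $\W_s$-continuous curve in $\DF$ along which $\F$ does not increase.

\begin{proof}[Proof of Theorem \ref{thm:dist}]
After Section \ref{sec:limit}, it remains to show that $\W_s(\delta_\emptyset,\dP)<\infty$ for $\dP\in\DF$. By \eqref{eq:diss} we may assume $\II(\dP)<\infty$. Let $\mathsf T_s$ be the kernel that retains each point of $\xi$ independently with probability $s^2$; on pairs $(\xi,x)$ it leaves $x$ unchanged. Differentiation in the retention probability shows that $\dP_s=\dP\mathsf T_s$ and $\dV_s=2s\,C_\dP\mathsf T_s$ form a stationary solution from $\delta_\emptyset$ to $\dP$, cf.\ \cite[Section 3]{HS}.

We have $C_{\dP_s}=s^2C_\dP\mathsf T_s$, and $R_{\dP_s}\ge M^{-1}R_\dP\mathsf T_s$ by (A2). Since $\alpha(a/M,s^2b,2sb)\le4M\alpha(a,b,b)$, Lemma \ref{lem:A} gives $\LL(\dP_s,\dV_s)\le4M\LL(\dP,C_\dP)$. Distinguishing the cases $b\le2a$ and $b>2a$ shows that $\alpha(a,b,b)\le2b+4\alpha(a,b,a-b)$. Hence $\LL(\dP,C_\dP)\le2\dP(\xi(\Lambda_1))+4\II(\dP)<\infty$.
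\end{proof}

\subsection{The Evolution Variational Inequality}

\begin{proof}[Proof of Theorem \ref{thm:evi}]
Let $\dQ\in\DF$ and $\dP\in\Ps$ with $\W_s(\dP,\dQ)<\infty$. Take a minimising stationary solution from $\dQ$ to $\dP$, restrict it to $\Lambda_n$, apply Proposition \ref{prop:action} and divide by $n^d$. On the left-hand side use \eqref{eq:approx} and Lemmas \ref{lem:liminf} and \ref{lem:F}. On the right-hand side use Lemma \ref{lem:restr}, the reverse Fatou lemma and \eqref{eq:speed}. As $n\to\infty$ we obtain
\begin{equation}\label{eq:int}
\W_s^2(\Sg_t\dP,\dQ)+2t\big[\F(\Sg_t\dP)-\F(\dQ)\big]\le c_t\,\W_s^2(\dP,\dQ),\qquad c_t=\int_0^1e^{-2Kst}\dd s=1-Kt+O(t^2).
\end{equation}
In particular $\Sg_t\dP\in\DF$ for $t>0$. By \eqref{eq:approx} and Lemma \ref{lem:F}, $\F(\dP)\le\liminf_{t\to0}\F(\Sg_t\dP)$. Subtracting $\W_s^2(\dP,\dQ)$ in \eqref{eq:int} and dividing by $2t$ gives \eqref{eq:evi} at $t=0$. The semigroup property gives it at all other times.
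\end{proof}

\subsection{Consequences}

We use the following standard properties of EVI flows.

\begin{thm}[{\cite[Theorem 3.5]{MS}}]\label{thm:MS}
Let $\phi$ be a real-valued lower semi-continuous function on a metric space $(X,\mathsf d)$. Let $u,\tilde u:[0,\infty)\to X$ be continuous solutions of the EVI for $\phi$ with constant $\kappa\in\R$. Then $\mathsf d(u_t,\tilde u_t)\le e^{-\kappa t}\mathsf d(u_0,\tilde u_0)$. On $(0,\infty)$, the function $t\mapsto\phi(u_t)$ is locally Lipschitz with right derivative $-|\dot u_{t+}|^2$, where $|\dot u_{t+}|=\lim_{h\downarrow0}\mathsf d(u_t,u_{t+h})/h$. Moreover $t\mapsto e^{\kappa t}|\dot u_{t+}|$ is non-increasing.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
$(i)$ We argue as in \cite{DS}. The triangle inequality implies
\[
(1-a)\W_s^2(\Sg_t\dP_a,\dP)+a\W_s^2(\Sg_t\dP_a,\dQ)\ge a(1-a)\W_s^2(\dP,\dQ).
\]
Apply \eqref{eq:int} to the pairs $(\dP_a,\dP)$ and $(\dP_a,\dQ)$, and add with weights $1-a$ and $a$. This gives
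\[
2t\big[\F(\Sg_t\dP_a)-(1-a)\F(\dP)-a\F(\dQ)\big]\le(c_t-1)\,a(1-a)\W_s^2(\dP,\dQ).
\]
Divide by $2t$ and let $t\to0$.

$(ii)$ The first bound is Theorem \ref{thm:MS} on $(\DF,\W_s)$. For the second, assume $\II(\dP)<\infty$ and put $\dP^n=\dP_{|\Lambda_n}$. By \eqref{eq:rk},
\[
\big\|(J_\dP)_{|\Lambda_n}-J^{\Lambda_n}_{\dP^n}\big\|\le\int_{\Lambda_n}\dP\big(|r(x,\xi)-r(x,\xi_{\Lambda_n})|\big)\dd x=o(n^d).
\]
The norm of $\vec T_t$ is bounded independently of the box. By \eqref{eq:inter}, we may thus apply \eqref{eq:Ilsc} to the laws $\Sg_t^{\Lambda_n}\dP^n$ and the fluxes $(J_\dP)_{|\Lambda_n}\vec T_t$. Lemmas \ref{lem:contr} and \ref{lem:restr} bound the resulting lower limit by $e^{-2Kt}\II(\dP)$.

$(iii)$ By $(ii)$ and \eqref{eq:diss},
\begin{equation}\label{eq:slope}
\limsup_{t\to0}\W_s(\dP,\Sg_t\dP)/t\le\sqrt{\II(\dP)} .
\end{equation}
By the triangle inequality, the first term of \eqref{eq:evi} at $t=0$ is therefore at least $-\W_s(\dP,\dQ)\sqrt{\II(\dP)}$.

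$(iv)$ By Theorem \ref{thm:MS} and \eqref{eq:slope}, the function $t\mapsto\F(\Sg_t\dP)$ is locally Lipschitz on $(0,\infty)$ with right derivative at least $-\II(\Sg_t\dP)$. It is continuous at $0$, being non-increasing and lower semi-continuous. This gives ``$\le$'', and \eqref{eq:diss} gives ``$\ge$''.
\end{proof}

\begin{rem}\label{rem:half}
Let $H=0$, so that $K=1/2$. Then $\Sg_t\Poi^b=\Poi^{b_t}$ with $b_t=1+(b-1)e^{-t}$, and $-\frac{\mathrm d}{\mathrm dt}\EE(\Poi^{b_t})=(b_t-1)\log b_t$. By Theorem \ref{thm:MS}, an EVI with constant $\kappa$ makes $e^{(2\kappa-1)t}\log b_t$ non-increasing. Letting $b\to\infty$ gives $\kappa\le1/2$. Thus the constant $1$ stated in the April 2025 version of \cite{HS} has to be replaced by $1/2$, which is also the value used in \cite{EHS}.
\end{rem}

\section{Optimality}\label{sec:opt}

We bound $K_*$ from above by finding initial laws along which the dissipation increases quickly. Condition (A3) is not assumed here.

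\subsection{A Test for the EVI}

Suppose that \eqref{eq:evi} holds on $\DF$ with a constant $-\kappa\le0$. Let $\dP\in\DF$ and $\phi(t)=\F(\Sg_t\dP)$. By Theorem \ref{thm:MS}, $-\phi'(t)\le-e^{2\kappa t}\phi'(s)$ for a.e.\ $0<s<t$. By \eqref{eq:diss} and the semigroup property, $\II(\Sg_t\dP)\le-\phi'(t)$ for a.e.\ $t$. Averaging over $s\in(0,t_1)$ yields
\begin{equation}\label{eq:test}
\II(\Sg_t\dP)\le e^{2\kappa t}\,\frac{\F(\dP)-\F(\Sg_{t_1}\dP)}{t_1}\qquad\text{for every }t_1>0\text{ and a.e.\ }t>t_1 .
\end{equation}

We apply this to stationarised periodic laws. In this section $L>0$ is a length and $Y=\Lambda_L$. Let $\dQ_0$ be a law on $\Omega$ with bounded intensity density, under which the configurations in the cells $Y+Lk$, $k\in\Z^d$, are i.i.d.\ up to translation. Put
\[
\dQ_t=\Sg_t\dQ_0,\qquad\dP_t=L^{-d}\int_Y\Theta_u\dQ_t\dd u=\Sg_t\dP_0,\qquad\varphi(a,b)=(a-b)\log(a/b).
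\]
Note that $\varphi$ increases in its larger argument and decreases in its smaller one.

\begin{lem}\label{lem:per}
\begin{enumerate}
\item[$(a)$] $L^d\EE(\dP_t)\ge\Ent(\dQ_{t|Y}|\Poi_{|Y})$, with equality for $t=0$.
\item[$(b)$] Suppose that $\hat c_l=\dQ_t(\sum_{x\in\xi_Y}e^{2\pi\mathrm ix_l/L})\ne0$ for $l=1,\dots,d$. Then, for disjoint $E_1,E_2\subset\Gamma\times Y$,
\[
L^d\II(\dP_t)\ge\sum_{i=1,2}\varphi\big(R_{\dQ_t}(E_i),C_{\dQ_t}(E_i)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Let $\dQ^{(k)}$ be the average of $\Theta_u\dQ_t$ over $u\in\Lambda_{L/k}$. Then $\dP_t$ is the uniform mixture of $k^d$ translates of the periodic law $\dQ^{(k)}$. In any box, the relative entropy of this mixture is at least the average of the relative entropies minus $\log k^d$. Superadditivity gives $L^d\EE(\dP_t)\ge\Ent(\dQ^{(k)}_{|Y}|\Poi_{|Y})$. Now let $k\to\infty$ and use weak lower semi-continuity. For $t=0$ the reverse inequality follows from convexity and the independence of the cells.

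$(b)$ As a factor of an i.i.d.\ field, $\dQ_t$ is ergodic under $L\Z^d$. Hence, $\Theta_u\dQ_t$-almost surely,
\[
n^{-d}\sum_{x\in\xi_{\Lambda_n}}e^{2\pi\mathrm ix_l/L}\to L^{-d}\hat c_l\,e^{-2\pi\mathrm iu_l/L}.
\]
So $u\in Y$ is almost surely a measurable function of $\xi$, which is unaffected by removing a point. Consider the map that undoes the shift $u$ and then moves $x$ into $Y$ by a lattice shift of the pair $(\xi,x)$. It sends $R_{\dP_t}$ and $C_{\dP_t}$ on $\Gamma\times Y$ to $R_{\dQ_t}$ and $C_{\dQ_t}$ on $\Gamma\times Y$. Since $\varphi(a,b)=\alpha(a,b,a-b)$, Lemma \ref{lem:A} gives the claim.
\end{proof}

In both examples below, all but a vanishing fraction of the intensity of $\dQ_t$ in $Y$ lies in $\Lambda_{L/4}$, so $\hat c_l\neq0$. We bound entropies from below by
\begin{equation}\label{eq:DV}
\Ent(\dQ_{t|Y}|\Poi_{|Y})\ge\dQ_{t|Y}(\log G)-\log\Poi_{|Y}(G),\qquad G\ge0 .
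\end{equation}

\subsection{Hard Cubes}

We start from a sparse crystal that leaves no room for a birth. Deaths open holes, in which points can be born far from the lattice sites.

\begin{proof}[Proof of Theorem \ref{thm:opt}$(i)$]
Fix $\delta\in(0,1/10)$, and let $L=2-3\delta$ and $A=[-\delta,\delta]^d$. Under $\dQ_0$, place one uniform point in each set $A+Lk$. These points are at distance more than $1$ from each other, and the point in $A$ blocks all of $Y$. Thus a given $x\in Y$ is free at time $t$ with probability at most $t$. If $|x|_\infty\le1-4\delta$, then $x$ is free at time $t$ provided that the initial point in $A$ has died and that no proposal has fallen within $|\cdot|_\infty$-distance $1$ of $x$.

Let $a_1,b_1$ be the masses of $R_{\dQ_t},C_{\dQ_t}$ on $\Gamma\times A$, and let $a_2,b_2$ be their masses on $\Gamma\times(Y\setminus A)$. So $b_1$ and $b_2$ are the expected numbers of points in $A$ and $Y\setminus A$. With $v=(2-8\delta)^d-(2\delta)^d$, the observations above give
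\begin{equation}\label{eq:ab}
a_1\le zt,\qquad e^{-t}\le b_1\le1,\qquad a_2\ge vz(1-e^{-t})e^{-2^dzt},\qquad b_2\le2^dzt^2 .
\end{equation}

\emph{The loss of free energy.} Here $\F$ equals $\EE$ minus $\log z$ times the intensity. Lemma \ref{lem:per}$(a)$ gives $L^d\F(\dP_0)=L^d-\log(z\lambda(A))$. At time $t$, use \eqref{eq:DV} with
\[
G=\ind\{\xi(A)\le1\}\,(t\lambda(A))^{-\xi(A)}(zt^2)^{\xi(Y\setminus A)},\qquad\log\Poi_{|Y}(G)\le-L^d+\log(1+1/t)+2^dzt^2 .
\]
Together with Lemma \ref{lem:per}$(a)$, this yields
\[
L^d\big[\F(\dP_0)-\F(\dP_t)\big]\le(1-b_1)\log\frac1{zt\lambda(A)}+\log(1+t)+2b_2\log\frac1t+2^dzt^2 .
\]
Put $\ell=\log\log z$ and $t_1=1/(z\log z)$. By \eqref{eq:ab}, as $z\to\infty$,
\begin{equation}\label{eq:loss}
L^d\big[\F(\dP_0)-\F(\dP_{t_1})\big]/t_1\le\ell+O(1).
\end{equation}

\emph{The Fisher information.} Fix $\sigma>0$ and let $t\sim\sigma\ell\,t_1$. Then $zt\to0$, $\log(1/zt)\sim\ell$ and $zt\log(1/t)\sim\sigma\ell$. Lemma \ref{lem:per}$(b)$ and \eqref{eq:ab} give
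\begin{equation}\label{eq:gain}
L^d\II(\dP_t)\ge\varphi(a_1,b_1)+\varphi(a_2,b_2)\ge(1-o(1))\Big(\log\frac1{zt}+vzt\log\frac1t\Big)=(1+v\sigma-o(1))\,\ell .
\end{equation}

Suppose that the EVI holds with a constant $-\kappa\le0$, and choose $t$ as above outside the null set in \eqref{eq:test}. Then \eqref{eq:loss} and \eqref{eq:gain} force $e^{2\kappa t}\ge1+v\sigma-o(1)$, with an error independent of $\kappa$. Hence
\[
\liminf_{z\to\infty}\frac{-K_*\log\log z}{z\log z}\ge\frac{\log(1+v\sigma)}{2\sigma}.
\]
Let $\sigma\to0$ and then $\delta\to0$. The right-hand side tends to $2^{d-1}$. Since $\eps=2^dz$, we get $K_*\le-(\frac12-o(1))\,\eps\log\eps/\log\log\eps$. Theorem \ref{thm:evi} with $M=1$ and $\beta=0$ gives $K_*\ge K\ge-(\frac12+o(1))\,\eps\log\eps/\log\log\eps$.
\end{proof}

\subsection{An Interaction without a Curvature Bound}

The idea is that the parity of a cluster of $N$ points relaxes on the time scale $1/N$, while changing the free energy by an amount of order one.

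\begin{proof}[Proof of Theorem \ref{thm:opt}$(ii)$]
Adding a point $x$ changes the parity of $\xi(y+\Lambda_1)$ exactly for $y\in x-\Lambda_1$. So $r$ has finite range and $e^{-3}\le r\le e^3$.

Let $L=3$, $A=\Lambda_{1/N}$ and $h=\log(N/\lambda(A))=(d+1)\log N$, where $N\to\infty$. Let $\dQ_{0|Y}$ be the law of a homogeneous Poisson process on $A$ with $N$ points on average, conditioned to have an even number of points. Consider times $t=\tau/N$ with $\tau\in[3,4]$, and put $\pi_\pm=(1\pm e^{-2\tau})/2$.

The expected number of births in a cell up to time $t$ is $O(1/N)$. The number of surviving initial points in $A$ has generating function $s\mapsto\cosh(N(1-e^{-t}+e^{-t}s))/\cosh N$. Consequently
\begin{equation}\label{eq:par}
\dQ_t(\xi(A))=N-\tau+O(1/N),\qquad\dQ_t(|\xi(A)-N|)=o(N),\qquad\dQ_t\big((-1)^{\xi(A)}=\pm1\big)=\pi_\pm+o(1).
\end{equation}

\emph{The loss of free energy.} The energy per cell is $3\int_Y\dQ_t(\xi(y+\Lambda_1)\text{ is odd})\dd y$. The windows $y+\Lambda_1$ that contain $A$ have measure $1-O(1/N)$, and those that cut $A$ have measure $O(1/N)$. So the energy per cell is $o(1)$ at time $0$ and $3\pi_-+o(1)$ at time $t$. A direct computation gives
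\[
\Ent(\dQ_{0|Y}|\Poi_{|Y})=L^d+hN\tanh N-\log\cosh N=L^d+Nh-N+\log2+o(1).
\]
Using \eqref{eq:DV} with $G=e^{h\xi(A)}N^{-\xi(Y\setminus A)}$ and \eqref{eq:par}, we get
\[
\Ent(\dQ_{t|Y}|\Poi_{|Y})\ge L^d+(N-\tau)h-N-o(1).
\]
Take $t_1=3/N$, and note that $\frac32(1-e^{-6})-\log2>\frac34$. For large $N$, Lemma \ref{lem:per}$(a)$ then gives
\[
L^d\big[\F(\dP_0)-\F(\dP_{t_1})\big]/t_1\le N(h-1/4).
\]

\emph{The Fisher information.} Let $E_\pm=\{(\xi,x):x\in A,\ (-1)^{\xi(A)}=\pm1\}$. On $E_\pm\cap\{\xi_Y\subset A\}$ we have $r(x,\xi)=e^{\mp3}+O(1/N)$. By \eqref{eq:par},
\[
R_{\dQ_t}(E_\pm)=\lambda(A)\big(e^{\mp3}\pi_\pm+o(1)\big),\qquad C_{\dQ_t}(E_\pm)=N\big(\pi_\mp+o(1)\big),\qquad C_{\dQ_t}(E_+\cup E_-)=N+O(1).
\]
Lemma \ref{lem:per}$(b)$ gives, for large $N$ and all $\tau\in[3,4]$,
\[
L^d\II(\dP_t)\ge N\Big[h+(\pi_+-\pi_-)\Big(\log\frac{\pi_+}{\pi_-}-3\Big)-o(1)\Big]\ge N\big[h-3e^{-6}-o(1)\big]\ge N(h-1/8).
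\]

If the EVI held with a constant $-\kappa\le0$, then \eqref{eq:test} would give $h-1/8\le e^{8\kappa/N}(h-1/4)$ for all large $N$. Since $h/N\to0$, this is impossible.
\end{proof}

\end{document}
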